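\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{float}
\usepackage{hyperref}
\usepackage{cleveref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\textsc{opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\mathfrak{e}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\adv}{adv}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\Dec}{Dec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{Nearly Tight Lower Bounds for Private Clustering\\ Without a Trusted Curator}
\author{Claude}
\date{Autonomous unpublished manuscript}

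\begin{document}
\maketitle

\begin{abstract}
We study differentially private $k$-means and $k$-median when nobody may keep the raw data: under continual observation with a private memory (pan-privacy), and in the local and robust shuffle models. In these settings the known $(1+\alpha)$-approximations for $k$-means have additive error $k^{\tilde O(1/\alpha^2)}$, while a trusted curator of a static dataset achieves an error linear in $k$. We show that this gap is inherent. An error of $k^{1/\alpha^{2-o(1)}}$ is necessary for every pan-private algorithm that supports deletions, and for every one-round local or robust shuffle protocol. Moreover, no constant ratio permits an error nearly linear in $k$, even with unlimited interaction: a locally private $c$-approximation for $k$-means has error $k^{1+\Omega(1/c)}\sqrt n/\eps$, which matches the known upper bound up to the constant in $\Omega(1/c)$. All our bounds are unconditional.
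\end{abstract}

\section{Introduction}
The datasets that one wants to cluster, such as locations, search queries or symptoms, are often personal, and they change every day. Differential privacy~\cite{DMNS} and its version under continual observation~\cite{DNPR} specify what may be published about them. Dupr\'e la Tour, Henzinger and Saulpic~\cite{DHS23} gave a $k$-means algorithm for streams of insertions and deletions that is private in this sense, with an additive error only polylogarithmic in the length of the stream.

Their algorithm never needs to store a point, because it reads the data only through noisy counters. Its memory can therefore be made private too, so that a break-in reveals little about any individual. This property is called \emph{pan-privacy}~\cite{DNPRY}. The same counters can also be collected from users who do not trust the server, and in this way~\cite{DHS24} obtains a single algorithm for continual observation, the local model and the shuffle model.

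The accuracy, however, is far from what a trusted curator achieves. To come within a factor $1+\alpha$ of the best non-private ratio, the algorithms of~\cite{CGKM,CJN,DHS23,DHS24} all pay an additive error $k^{\tilde O(1/\alpha^2)}$. The known lower bounds are at most linear in $k$, and~\cite{DHS23} poses as a challenge to minimize the additive error at a constant ratio. The large exponent comes from enumerating cells after a projection to dimension $O(\alpha^{-2}\log k)$, so it could well be an artifact of that technique. This leads to our question:

\begin{center}
\fbox{\parbox{0.88\textwidth}{\centering If the raw data cannot be kept, how must the additive error of private clustering depend on $k$ and on the approximation ratio?}}
\end{center}

\subsection{Our Results.}
The input consists of points of the unit ball of $\R^d$. We write $n$ for the number of users or, in a stream, the number of updates. An algorithm is a \emph{$(c,A)$-approximation} if on every input, with probability at least $2/3$, it outputs $k$ centers of cost at most $c\cdot\opt+A$. For streams, this is only required at the last time step. We put no limit on time, space or communication.

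We consider pan-private algorithms, local protocols, and \emph{aggregation protocols}. The last class contains the one-round robust shuffle model and secure aggregation. The definitions are in \Cref{sec:prelim}. Throughout, the privacy parameters satisfy $0<\eps\le1$ and $0\le\delta\le 1/(kn)$, and we set
\[
\err=\sqrt n/\eps\ \text{ in the local model},\qquad \err=1/\eps\ \text{ in the two other models}.
\]
Our first result shows that the exponent $1/\alpha^2$ is essentially the right one.

\begin{theorem}\label{thm:precise}
For every $\eta\in(0,1)$ there is $\alpha_0>0$ such that, for every $\alpha\in(0,\alpha_0]$ and all sufficiently large $k$, the following holds in some dimension $d=O(\alpha^{-2}\log k)$. Let $n\ge k^{3/\alpha^2}/\eps^2$. Consider a $(1+\alpha,A)$-approximation for $k$-means or $k$-median that is
\begin{itemize}
\item a pan-private algorithm for streams of insertions and deletions, or
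\item an aggregation protocol, or
\item a one-round local protocol.
\end{itemize}
Then $A\ge k^{1/\alpha^{2-\eta}}\cdot\err$.
\end{theorem}

For $k$-means, the algorithm of~\cite{DHS23,DHS24} run with an exact non-private solver has ratio $1+\alpha$ and exponent $O(\alpha^{-2}\log(1/\alpha))$ in each of these three settings.\footnote{To make it pan-private for a known horizon, initialize every node of the binary mechanism with its noise. The memory at time $t$ is then what this mechanism would release on the stream truncated at $t$.} So the optimal exponent of $k$ is $\alpha^{-2+o(1)}$ as $\alpha\to0$. The theorem already applies when $n$ is polynomial in $k$ and $d$ is logarithmic in $k$. Hence the bound cannot be absorbed by factors polynomial in $d$, $\log n$ and $\log(1/\delta)$.

Our second result covers every ratio, and allows any amount of interaction. Let $z=2$ for $k$-means and $z=1$ for $k$-median.

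\begin{theorem}\label{thm:constant}
Let $c>1$ and
\[
\kappa=1+\frac1{200}\ln\Big(1+\frac1{2c^{2/z}-2}\Big).
\]
For all sufficiently large $k$, the following holds in some dimension $d=O_c(\log k)$. Let $n\ge k$. Consider a $(c,A)$-approximation that is a fully interactive local protocol, or an aggregation protocol, or a pan-private algorithm for insertion-only streams. Then $A=\Omega_c(\min\{n,\ k^{\kappa}\cdot\err\})$.
\end{theorem}

For $k$-means and large $c$, the exponent is $1+\Omega(1/c)$. Chaturvedi, Jones and Nguyen~\cite{CJN} achieve $1+O(1/c)$ with four rounds in the local model. Their trade-off is thus optimal up to the constant in $O(1/c)$, and \emph{no constant ratio is compatible with an error $\tilde O(k\sqrt{nd}/\eps)$}. For $c=1+\alpha$ the exponent is $\Omega(\log(1/\alpha))$. So no fixed power of $k$ suffices for all $\alpha$, however many rounds are used.

\paragraph*{Scope.} The theorems do not apply to a curator who keeps the points in the clear. They show that, under continual observation, a substantial improvement on the exponent of~\cite{DHS23} requires giving up the privacy of the memory. We have not optimized any constant.

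\subsection{Previous Works and Their Limits.}
With a trusted curator and a static dataset, the exponential mechanism over a net of solutions has ratio $1$ and error $O(kd\log(n)/\eps)$. In polynomial time one can get a constant ratio with error $\tilde O(k\sqrt d/\eps)$~\cite{CNX}, or nearly the best non-private ratio with a larger polynomial in $k$~\cite{GKM}. \Cref{tab} compares the state of the art in the other models with our bounds.

\begin{table}[H]
\centering
\caption{Additive error for $k$-means, in units of $\err$. Upper bounds omit factors polynomial in $d$, $\log n$ and $\log(1/\delta)$, and use an exact non-private solver when the ratio is $1+\alpha$.}
\label{tab}
\medskip
\begin{tabular}{|l|c|l|l|}
\hline
Model & Ratio & Known upper bound & Our lower bound\\ \hline
Pan-private, with deletions & $1+\alpha$ & $k^{\tilde O(1/\alpha^2)}$ \cite{DHS23,DHS24} & $k^{1/\alpha^{2-o(1)}}$\\
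Aggregation & $1+\alpha$ & $k^{\tilde O(1/\alpha^2)}$ \cite{CGKM,DHS24} & $k^{1/\alpha^{2-o(1)}}$\\
Local, one round & $1+\alpha$ & $k^{\tilde O(1/\alpha^2)}$ \cite{CGKM,CJN,DHS24} & $k^{1/\alpha^{2-o(1)}}$\\
Local, interactive & large $c$ & $k^{1+O(1/c)}$ \cite{CJN} & $k^{1+\Omega(1/c)}$\\
Local, interactive & $1+\alpha$ & $k^{\tilde O(1/\alpha^2)}$ \cite{CGKM,CJN,DHS24} & $k^{\Omega(\log(1/\alpha))}$\\ \hline
\end{tabular}
\end{table}

The known lower bounds are linear in $k$ in the central model~\cite{GLMRT,CNX,PTU}, and $\Omega(\sqrt n)$ in the local model~\cite{Stemmer}. They use clusters concentrated on single points, or far apart. Such instances are equally hard for all ratios, so they cannot exhibit a trade-off. To our knowledge, no lower bound superlinear in $k$ was known. The recent bounds for continual counting~\cite{BDL,HL} concern the dependence on the length of the stream, and the hardness of private coresets~\cite{GGK} is computational.

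We build on several known tools. The $(\infty\to2)$-norm of a family of distributions and the hybrid argument for pan-privacy are taken from Cheu and Ullman~\cite{CU}; see also~\cite{BCJM,ENU}. The product form of transcripts is a standard tool for fully interactive protocols~\cite{JMNR}. Matching moments to hide a structure is familiar from statistical query and non-interactive lower bounds~\cite{DKS,DF}. \Cref{thm:precise} relies on Sherstov's theorem on the approximate degree of DNF formulas~\cite{She22}, read as a pair of locally indistinguishable distributions~\cite{BIVW}, and on the masking step of his pattern matrix method~\cite{She11}.

\subsection*{Our Techniques.}
For \Cref{thm:constant}, we plant $k-1$ clusters in the hypercube, each a random subcube. A private mechanism would detect them through their low-degree Fourier coefficients. We cancel all these coefficients with a background of vanishing mass. The resulting density is still a sum of one term per cluster, so each cluster can be hidden separately. Its weight $1/k$ gives a factor $k$ in the error, and the missing low degrees give the extra power of $k$.

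For \Cref{thm:precise}, we observe that the distance to a set of centers can evaluate a DNF formula. With one center per term, a formula of constant width on $K$ variables is evaluated with margin about $1/\sqrt K$. So we can take $K\approx1/\alpha^2$, and by~\cite{She22} such a formula can have approximate degree $K^{1-o(1)}$. Combining $\Theta_\alpha(\log k)$ copies through a linear code gives two distributions. They agree on all moments up to degree $\alpha^{-2+o(1)}\log k$, and their distances to $k/2$ hidden centers differ by $\Omega(\alpha)$.

Two obstacles remain.

(1) The algorithm chooses its own centers, and it need not report a cost. We pin all centers but one with heavy points. The last center is held by a lighter gadget, the \emph{switch}. It moves in every near-optimal solution for one distribution, and stays in place for the other.

(2) A streaming algorithm is adaptive. It could learn the hidden centers from the first points and then measure the right statistic on the next ones. We prevent this with deletions. The points arrive mixed with decoys that make the stream look uniform, and the decoys are removed only afterwards.

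\subsection*{Organization of the paper}
\Cref{sec:prelim} defines the models and states the testing bounds. \Cref{sec:constant} proves \Cref{thm:constant}. \Cref{sec:instance} builds the instance for \Cref{thm:precise}, and \Cref{sec:precise} proves that theorem. The proofs of the testing bounds and the analysis of the switch are in the Appendix.

\section{Preliminaries}\label{sec:prelim}
For a multiset $X$ and a set $\calS\subset\R^d$, let $\cost(X,\calS)=\sum_{x\in X}\dist(x,\calS)^z$. Its minimum over sets of at most $k$ centers is $\opt$. The notation $o(\cdot)$ refers to $k\to\infty$ with $c,\alpha,\eta$ fixed, and is uniform in $n,\eps,\delta$.

We write $U$ for the uniform distribution on a cube $\{\pm1\}^d$. For $u\subseteq[d]$, let $\chi_u(x)=\prod_{i\in u}x_i$ and $\hat g(u)=\E_U[g\chi_u]$. If $|g|\le1$, then $\sum_u\hat g(u)^2\le1$. As a point to be clustered, $x\in\{\pm1\}^d$ stands for the unit vector $x/\sqrt d$.

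\subsection{Differential Privacy}
A randomized map is \emph{private} if changing one input point changes the probability of any set of outcomes from $p$ to at most $e^\eps p+\delta$. Using the addition or removal of a point instead only affects $\eps$ and $\delta$ by constant factors. Messages and states are bit strings. Public coins are allowed. Privacy must hold for each of their values, so we fix them when bounding distances between outputs.

\paragraph{Pan-private algorithms~\cite{DNPRY}.} At each time step, the algorithm computes a new state from its previous state and the current update. Its output is computed from its state. We only require that the state reached after any sequence of insertions be a private function of the inserted points. This is weaker than the usual definition, in which the adversary also sees the outputs.

\paragraph{Local protocols~\cite{KLNRS}.} Each user holds one point. Users speak in an order determined by the transcript, possibly many times. A message depends on the transcript and on the point and coins of its sender. The whole transcript must be private, and the output is computed from it. In a \emph{one-round} protocol, each user sends one message, which does not depend on the other messages.

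\paragraph{Aggregation protocols.} User $i$ sends a random element $R_i(x_i)$ of a commutative monoid. The output is computed from $Z+\sum_iR_i(x_i)$, where $Z$ is independent noise, possibly zero. We require $Z+\sum_{i\in H}R_i(x_i)$ to be private for every set $H$ of at least $n/2$ users. Taking multisets under union gives the robust shuffle model~\cite{BCJM}. Taking vectors gives secure aggregation and noisy histograms.

\subsection{Families That Are Hard to Test}
Let $v$ be a random index, and let $P_v,Q_v$ be distributions on a finite set $X$. We write $P(g)$ for the expectation of $g$ under $P$, and $\TV$ for total variation distance. The next definition bounds the $(\infty\to2)$-norm of~\cite{CU}.

\begin{definition}
The pair $(P_v,Q_v)$ is \emph{$\lambda$-flat} if $\E_v\big(Q_v(g)-P_v(g)\big)^2\le\lambda^2$ for every $g:X\to[-1,1]$.
\end{definition}

The following two lemmas are proved in \Cref{ap:prelim}.

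\begin{lemma}\label{lem:step}
Let $(P_v,Q_v)$ be $\lambda$-flat, and let $R$ be a private map of one point of $X$ that does not depend on $v$. Then $\E_v\TV(R(P_v),R(Q_v))\le\eps\lambda+2\delta$.
\end{lemma}

\begin{lemma}\label{lem:test}
Let $(P_v,Q_v)$ be $\lambda$-flat and $x_0\in X$. Consider two experiments. In both, the first $\lceil n/2\rceil$ points equal $x_0$. The next $N$ points are independent samples from $P_v$ in one experiment, and from $Q_v$ in the other. The remaining points, if any, are determined by $v$. Let $\adv$ be the expectation over $v$ of the total variation distance between the two outputs.
\begin{enumerate}
\item[(a)] For an aggregation protocol, $\adv\le N(\eps\lambda+2\delta)$. The same holds for a pan-private algorithm that inserts the points in order, if $P_v$ does not depend on $v$.
\item[(b)] For a local protocol, $\adv^2\le N(16\eps^2\lambda^2+8\delta)$ in each of two cases:
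\begin{enumerate}
\item[(i)] the protocol has one round, and $P_v(x_0),Q_v(x_0)\ge1/2$ for all $v$;
\item[(ii)] there are no remaining points, $P_v=P$ does not depend on $v$ and has full support, and $Q_v\ge P/2$ pointwise for all $v$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\section{Hiding the Clusters: Proof of \Cref{thm:constant}}\label{sec:constant}
Let $\theta=1-1/(2c^{2/z}-1)$, so that $\kappa=1+\frac1{200}\ln(1/\theta)$. Define
\[
c_{\rm lo}=(1-\theta)^{z/2},\qquad c_{\rm hi}=(1-\theta/4)^{z/2}.
\]
Since $(1-\theta/4)/(1-\theta)=(3c^{2/z}-1)/2>c^{2/z}$, we have $c_{\rm hi}>c\cdot c_{\rm lo}$. In our instance, the optimum pays about $c_{\rm lo}$ per point of the cube, and the algorithm at least about $c_{\rm hi}$. We set
\[
r=k-1,\quad m=\lceil16\ln k\rceil,\quad d=\lceil m/\theta\rceil,\quad \ell=\lfloor m/1000\rfloor,\quad \beta=k^{-1/8},\quad D=\sum_{i\le\ell}\binom mi .
\]
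The entropy bound on binomial sums gives $D\le e^{0.008m}\le k^{1/4}$.

\paragraph*{The planted distribution.}
A \emph{subcube} $s=(I,\sigma)$ consists of the points of $\{\pm1\}^d$ that agree with $\sigma\in\{\pm1\}^I$ on a set $I$ of $m$ coordinates. The uniform distribution $U_s$ on it has the following density with respect to $U$:
\[
h_s(x)=\sum_{u\subseteq I}\chi_u(\sigma)\chi_u(x)=1+L_s(x)+H_s(x).
\]
Here $L_s$ collects the terms with $1\le|u|\le\ell$, and $H_s$ those with $|u|>\ell$. Note that $|L_s|\le D-1$, and hence $H_s\ge-D$. Draw subcubes $\mathbf s=(s_1,\dots,s_r)$ independently and uniformly, and define
\[
p=1+\frac{1-\beta}r\sum_iH_{s_i},\qquad p_{-j}=1+\frac{1-\beta}r\sum_{i\ne j}H_{s_i}.
\]
Both functions have mean $1$ under $U$. Call $\mathbf s$ \emph{valid} if $p\ge\frac{1-\beta}r\sum_ih_{s_i}$ everywhere. In that case $pU$ is a probability distribution, and it is a mixture of the $U_{s_i}$, each with weight $(1-\beta)/r$, and of a background of weight $\beta$.

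\begin{lemma}\label{lem:valid}
For each $j$ there is an event $E_j$ of probability $1-o(1)$, determined by $(s_i)_{i\neq j}$, with the following property. On $E_j$, for every $s_j$, the tuple $\mathbf s$ is valid and $p\ge p_{-j}/2>0$.
\end{lemma}
\begin{proof}
Let $E_j$ be the event that $|\frac1r\sum_{i\ne j}L_{s_i}(x)|\le\beta/4$ for all $x$. For fixed $x$, the $L_{s_i}(x)$ are independent, have mean zero and are bounded by $D$. By Hoeffding's inequality and a union bound, $E_j$ fails with probability at most $2^{d+1}\exp(-\beta^2r/(32D^2))=o(1)$.

For large $k$ we have $D/r\le\beta/4$. On $E_j$, it follows that
\[
p-\frac{1-\beta}r\sum_ih_{s_i}=\beta-\frac{1-\beta}r\sum_iL_{s_i}\ge\beta/2 .
\]
The same expansion, with $h_{s_i}\ge0$, gives $p_{-j}\ge3\beta/4$. Finally, $p-p_{-j}\ge-D/r\ge-\beta/4$.
\end{proof}

If $\mathbf s$ is not valid, we redefine $p$ to be the constant $1$. Let $N=\lfloor n/2\rfloor$, $M=\min\{N/2,\,k^\kappa\err\}$ and $\gamma=M/N$. The first $\lceil n/2\rceil$ input points are the origin. Each of the other $N$ is drawn independently from the distribution $Q$ that samples $pU$ with probability $\gamma$, and is the origin otherwise. Say that a point $x$ of the cube is \emph{well served} by $\calS$ if $\dist(x,\calS)^2<1-\theta/4$.

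\begin{lemma}\label{lem:fresh}
Let $\calS$ be the output on this input. Given $\mathbf s$, let $x$ be a fresh sample from $pU$. Then $x$ is well served by $\calS$ with probability $o(1)$.
\end{lemma}
\begin{proof}
First consider a fixed set of $k$ centers and a uniform point $x$. If a center lies on the line spanned by a unit vector $y$, its squared distance to $x$ is at least $1-\langle x,y\rangle^2$. By Hoeffding's inequality, $x$ is well served with probability at most
\begin{equation}\label{eq:uniform}
2k\exp(-\theta d/8)\le 2k\exp(-m/8)\le2/k .
\end{equation}

By the mixture structure of $pU$, it suffices to show for each $j$ that a sample from $U_{s_j}$ is well served with probability $o(1)$. Condition on subcubes $(s_i)_{i\ne j}$ that satisfy $E_j$, and take $v=s_j=(I,\sigma)$ as the random index. Let $P$ be defined like $Q$, with $p_{-j}$ in place of $p$. Then $P$ does not depend on $v$. By \Cref{lem:valid}, it has full support on the cube and the origin, and $Q\ge P/2$.

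For $|g|\le1$, the characters $\chi_u(\sigma)$ are orthonormal and $\Pr[u\subseteq I]\le(m/d)^{|u|}\le\theta^{|u|}$. Hence
\[
\E_v\big(\E_U[gH_v]\big)^2=\sum_{|u|>\ell}\hat g(u)^2\Pr[u\subseteq I]\le\theta^{\ell+1}.
\]
As $(\ell+1)/2\ge(\ln k)/125$, the pair $(P,Q)$ is $\lambda$-flat for
\[
\lambda=\frac{M}{Nr}\,k^{-\ln(1/\theta)/125}=o(\err/N).
\]
We apply \Cref{lem:test}, using (b)(ii) in the local model and (a) otherwise. Since $N\delta\le1/k$, it gives $\adv=o(1)$. Thus, at a loss of $o(1)$, we may replace $\calS$ by the output $\calS'$ on samples from $P$. This output is independent of $s_j$. A uniform point of a uniformly random subcube is uniform in the cube, so \eqref{eq:uniform} applies to $\calS'$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:constant}]
In all three models the output is a private function of the input. Consider one of the $N$ random input points. With probability $\gamma$ it is a sample $x$ from $pU$. Replacing it in the input by an independent sample from $Q$ makes $x$ a fresh sample. So, by privacy and \Cref{lem:fresh}, this input point lies in the cube and is well served with probability at most $\gamma(e^\eps\cdot o(1)+\delta)=o(\gamma)$. By Markov's inequality, with probability $1-o(1)$ only $o(M)$ input points of the cube are well served. As $M\to\infty$, the cube contains $(1\pm o(1))M$ input points with probability $1-o(1)$. The output then costs at least $(c_{\rm hi}-o(1))M$.

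For the optimum, place one center at the origin. For each $s_j=(I,\sigma)$, place a center at the vector equal to $\sigma/\sqrt d$ on $I$ and to $0$ elsewhere. Points of $s_j$ are at squared distance $1-m/d=1-\theta+o(1)$ from this center. With probability $1-o(1)$, the tuple $\mathbf s$ is valid and only $o(M)$ points come from the background. Each of those costs at most $1$. So $\opt\le(c_{\rm lo}+o(1))M$.

With positive probability these events hold and the algorithm succeeds. Therefore
\[
A\ge(c_{\rm hi}-c\cdot c_{\rm lo}-o(1))M=\Omega_c(\min\{n,k^\kappa\err\}).\qedhere
\]
\end{proof}

\section{A Hard Instance for Ratio $1+\alpha$}\label{sec:instance}
In this section and the next, $\eta$ is fixed, $\alpha$ is small enough in terms of $\eta$, and $k$ is large enough in terms of both. We now write $\kappa=\alpha^{-2+\eta}$.

\subsection{Evaluating a DNF Formula with Distances}
We use the following result, which is Theorem~1.2 of~\cite{She22} with $C=1$.

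\begin{theorem}[Sherstov]\label{thm:sherstov}
For every $\eta'>0$ there are constants $w$ and $c_0>0$ such that the following holds for all large $K$. There is a function $f:\{\pm1\}^K\to\{0,1\}$, computed by a DNF formula of width at most $w$, such that every real polynomial that approximates $f$ pointwise within $\frac12-\frac1K$ has degree at least $c_0K^{1-\eta'}$.
\end{theorem}

\begin{lemma}\label{lem:dists}
There are numbers $a\in[10^9\alpha,1/100]$ and $\rho\in[\sqrt{1.8},\sqrt2]$, depending only on $\alpha$ and $\eta$, a dimension $d_0\le\alpha^{-2}\log_2k$, and a random index $v$, with the following property. For each $v$ there are distributions $P_v^0,P_v^1$ on $\{\pm1\}^{d_0}$, and a nonempty set $Y_v$ of at most $k/2$ unit vectors at pairwise distances at least $1/k$, such that:
\begin{enumerate}
\item the pair $(P_v^0,P_v^1)$ is $k^{-\kappa-2}$-flat;
\item for every $v$, with probability $1-o(1)$, a sample $x$ from $P_v^0$ has $\dist(x,Y_v)^2\ge\rho^2$, and a sample $x$ from $P_v^1$ has $\dist(x,Y_v)^2\le\rho^2-a$.
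\end{enumerate}
\end{lemma}

\begin{proof}
Apply \Cref{thm:sherstov} with $\eta'=\eta/3$ and $K=\lfloor1/(4\cdot10^{18}w\alpha^2)\rfloor$. Let $L=\lceil c_0K^{1-\eta/3}\rceil$, and set
\[
a=\frac1{2\sqrt{wK}},\qquad \rho^2=2-2a(w-0.6),\qquad m=\Big\lfloor\frac{\log_2(k/2)}{w\log_2(4K)}\Big\rfloor,\qquad d_0=4mK .
\]
For small $\alpha$ we have $K\ge60w$, and $a,\rho,d_0$ lie in the stated ranges.

\textbf{One block.} By linear programming duality, there is a function $\psi$ with $\sum_y|\psi(y)|=1$ and $\sum_y\psi(y)f(y)>\frac12-\frac1K$ that is orthogonal to all polynomials of degree less than $L$. In particular $\psi$ sums to zero, so $\psi=(\mu_1-\mu_0)/2$ for two probability distributions $\mu_0,\mu_1$. They agree on all polynomials of degree less than $L$, and
\[
\mu_1(f)>1-2/K,\qquad \mu_0(f)<2/K .
\]
After expanding short terms, the formula has at most $(2K)^w$ terms, each with exactly $w$ literals. We view a term as a vector $\tau\in\{0,\pm1\}^K$. Then $\langle y,\tau\rangle=w$ if $y$ satisfies $\tau$, and $-w\le\langle y,\tau\rangle\le w-2$ otherwise.

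\textbf{Many blocks.} By the Gilbert--Varshamov bound, for large $m$ there is a binary linear code of length $m$, dimension at least $0.95m$, and distance more than $m/200$. Its dual $\calC$ has at most $2^{m/20}$ words, and any $m/200$ or fewer coordinates of a uniform word of $\calC$ are uniformly distributed.

Let $J=2mK$, and split $y\in\{\pm1\}^J$ into blocks $y_{i,0},y_{i,1}\in\{\pm1\}^K$ for $i\in[m]$. To sample the distribution $\nu_b$, first draw a word $\zeta$. It is uniform in $\{0,1\}^m$ if $b=0$, and uniform in $\calC$ if $b=1$. Then draw independently $y_{i,\zeta_i}$ from $\mu_1$ and $y_{i,1-\zeta_i}$ from $\mu_0$, for all $i$.

We claim that
\begin{equation}\label{eq:moments}
\nu_0(\chi_u)=\nu_1(\chi_u)\quad\text{whenever }|u|<mL/200 .
\end{equation}
Given $\zeta$, the expectation of $\chi_u$ is a product over $i$. If $u$ has fewer than $L$ variables in the pair $(y_{i,0},y_{i,1})$, the $i$-th factor does not depend on $\zeta_i$. So the product depends on fewer than $m/200$ coordinates of $\zeta$, and these are uniform for both values of $b$.

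Define
\[
\score(y)=\max_{\omega\in\calC}\ \max_{\text{terms }\tau_1,\dots,\tau_m}\ \sum_{i=1}^m\langle y_{i,\omega_i},\tau_i\rangle .
\]
Under $\nu_1$, take $\omega=\zeta$. With probability $1-o(1)$, at most $3m/K$ of the blocks $y_{i,\zeta_i}$ falsify $f$. Then $\score(y)\ge wm-6wm/K\ge(w-0.1)m$.

Under $\nu_0$, for each fixed $\omega$ the bits $f(y_{i,\omega_i})$ are independent with mean at most $\frac12+\frac1K\le0.52$. Their sum exceeds $0.7m$ with probability at most $e^{-0.064m}$. By a union bound over $\calC$, with probability $1-o(1)$ we have $\score(y)\le(w-2)m+1.4m=(w-0.6)m$.

\textbf{Masking.} The index is $v=(\pi,\sigma)$, where $\sigma\in\{\pm1\}^J$ is uniform and each $\pi(j)$ is independently uniform in $\{2j-1,2j\}$. To sample $x\in\{\pm1\}^{2J}$ from $P_v^b$, draw $y$ from $\nu_b$, set $x_{\pi(j)}=\sigma_jy_j$, and make the other coordinates uniform. For $|g|\le1$,
\[
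P_v^1(g)-P_v^0(g)=\sum_{u\subseteq[J]}\hat g(\pi(u))\,\chi_u(\sigma)\,\big(\nu_1(\chi_u)-\nu_0(\chi_u)\big).
\]
We square this and average over $\sigma$, which removes the cross terms. A subset of $[2J]$ can equal $\pi(u)$ for at most one $u$, and does so with probability $2^{-|u|}$. By \eqref{eq:moments}, the pair is thus flat with parameter
\[
2\cdot2^{-mL/400}=k^{-(1-o(1))L/(400w\log_2(4K))}.
\]
Now $L/(400w\log_2(4K))=\Omega_\eta(\alpha^{-2+2\eta/3}/\log(1/\alpha))$, which exceeds $\kappa+3$ for small $\alpha$. This proves the first item.

\textbf{The centers.} For each $(\omega,\tau_1,\dots,\tau_m)$, form the vector $t\in\{0,\pm1\}^J$ that has $\tau_i$ in block $(i,\omega_i)$ and zeros in the other blocks. Put in $Y_v$ the unit vector whose coordinate $\pi(j)$ is $\sigma_jt_j/\sqrt{wm}$ and whose other coordinates are zero. There are at most $2^{m/20}(2K)^{wm}\le(4K)^{wm}\le k/2$ such vectors. Distinct ones are at distance at least $1/\sqrt{wm}\ge1/k$. Since $\sqrt{d_0wm}=m/a$, we have
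\[
\dist(x,Y_v)^2=2-2a\cdot\score(y)/m .
\]
The second item follows from the two bounds on the score.
\end{proof}

\subsection{Turning a Distance into a Decision}
We now add points so that every good solution reveals $b$. We work in the ball of radius $3$ in $\R^{d_0+2}$, and let $\be_1,\be_2$ be the two new basis vectors. For an integer $M\ge k$, the multiset $F_v$ has two parts.
\begin{itemize}
\item There are exactly $k-1$ \emph{anchors}, each with $k^3M$ copies. They are the points of $Y_v$, together with equally spaced points on the segment from $x_0:=-2\be_1$ to $-3\be_1$. The point $x_0$ is one of them.
\item The \emph{switch} consists of the two points $x_\star\pm\sqrt a\,\be_2$, each with $W=\lceil25M/a^{z/2}\rceil$ copies. Here $x_\star=\sqrt{\rho^2-1}\,\be_1$, which is at distance exactly $\rho$ from every point of the cube.
\end{itemize}
For large $k$ we have $|F_v|\le k^4M$. Given a solution $\calS$, let $y$ be its center closest to $x_\star$. Let $\xi(\calS)$ be the norm of the component of $y-x_\star$ orthogonal to $\be_2$. Define $\Dec(\calS)=1$ if $\xi(\calS)\le a/5000$, and $\Dec(\calS)=0$ otherwise.

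Moving the center $y$ by $\xi$ towards the cube costs about $M\xi^2/a$ at the switch. If $b=0$, the move saves about $\xi$ for each point of the cube. If $b=1$, these points prefer the anchors, and a small move saves nothing. The next lemma, proved in \Cref{ap:switch}, makes this precise.

\begin{lemma}\label{lem:switch}
Fix $v$ and $b$. Let the dataset consist of $F_v$, of any number of copies of $x_0$, and of independent samples from $P_v^b$ whose number is binomial with mean $M$. With probability $1-o(1)$, every solution $\calS$ of cost at most $(1+\alpha)\opt+aM/10^7$ has $\Dec(\calS)=b$.
\end{lemma}

\section{Lower Bound for Ratio $1+\alpha$: Proof of \Cref{thm:precise}}\label{sec:precise}
Suppose that $A<k^\kappa\err$. Let $M=\lceil k^{\kappa+1}\err\rceil$ and $\lambda=k^{-\kappa-2}$. Scaling the unit ball to radius $3$ multiplies the additive error by at most $9$, and $9A\le aM/10^7$ for large $k$. On the datasets of \Cref{lem:switch}, the output therefore reveals $b$ with probability at least $2/3-o(1)$. So, for every $v$, the outputs for $b=0$ and $b=1$ are at total variation distance at least $1/3-o(1)$.

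In each model we now present such a dataset in a way that makes the average of this distance $o(1)$, which is a contradiction. The assumption $n\ge k^{3/\alpha^2}/\eps^2$ gives $M\le n/k^5$ in all models. When $\err=1/\eps$, it gives $M\le n/k^{5+1/\alpha^2}$.

\paragraph*{One-round local protocols and aggregation protocols.}
Let $N=\lfloor n/4\rfloor$ and $\gamma=M/N\le1/2$. The first $\lceil n/2\rceil$ users hold $x_0$. Each of the next $N$ holds a sample from $P_v^b$ with probability $\gamma$, and $x_0$ otherwise. The remaining users hold $F_v$ and further copies of $x_0$. The two mixtures form a $\gamma\lambda$-flat pair. For aggregation protocols, \Cref{lem:test}(a) gives
\[
\adv\le\eps M\lambda+2N\delta=O(1/k).
\]
For one-round local protocols, \Cref{lem:test}(b)(i) gives
\[
\adv^2\le16\eps^2M^2\lambda^2/N+8N\delta=O(1/k).
\]

\paragraph*{Pan-private algorithms.}
Let $\gamma=2^{-d_0}$ and $N=M/\gamma\le k^{1/\alpha^2}M$. The uniform distribution $U$ gives mass $\gamma$ to each point of the cube. Hence
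\[
D_v=\frac{U-\gamma P_v^0}{1-\gamma}
\]
is a probability distribution. The stream has three phases.
\begin{enumerate}
\item Insert $N$ independent points. With probability $\gamma$ a point is \emph{kept}, and is drawn from $P_v^b$. Otherwise it is a \emph{decoy}, and is drawn from $D_v$.
\item Delete the decoys.
\item Insert $F_v$, and then copies of $x_0$ until the stream has length $n$.
\end{enumerate}
This is possible because $2N+k^4M\le n$. The final dataset is as in \Cref{lem:switch}. When $b=0$, the points of the first phase are uniform whatever $v$ is.

For $0\le i\le N$, define a hybrid stream in which the first $i$ insertions are generated with $b=0$ and the next $N-i$ with $b=1$. The two last phases are as above. Hybrids $i-1$ and $i$ differ only if the $i$-th point is kept, which has probability $\gamma$. Condition on this event. The $i$-th point is then drawn from $P_v^1$ in one hybrid and from $P_v^0$ in the other, and it is never deleted.

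Define $R(x)$ as follows. Draw $i-1$ uniform points, insert them, and then insert $x$. Output these $i-1$ points together with the state of the algorithm. This map is private, because the state is private for each fixed choice of the $i-1$ points. It does not depend on $v$.

Given $v$ and $R(x)$, we can finish the experiment without knowing $x$. First we sample which of the $i-1$ earlier points are decoys, from the conditional distribution given these points and $v$. This is correct because the state depends on the labels only through the points. Then we generate the rest of the stream and resume the algorithm from its state. The procedure is the same in both hybrids.

By \Cref{lem:step}, the outputs of consecutive hybrids are thus at average distance at most $\gamma(\eps\lambda+2\delta)$. Summing over $i$, the outputs for $b=0$ and $b=1$ are at average distance at most $M(\eps\lambda+2\delta)=O(1/k)$. This completes the proof of \Cref{thm:precise}.\qed

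\section{Conclusion}
The additive error $k^{\tilde O(1/\alpha^2)}$ of private $k$-means is necessary, up to a factor $\alpha^{o(1)}$ in the exponent, for pan-private algorithms with deletions and for one-round local and aggregation protocols. In these models, and for interactive local protocols, no constant ratio allows an error nearly linear in $k$.

The main gap we leave is for interactive local protocols with ratio $1+\alpha$. There the exponent lies between $\Omega(\log(1/\alpha))$ and $\tilde O(1/\alpha^2)$. The same gap remains for pan-private algorithms without deletions.

\begin{thebibliography}{99}\small
\bibitem{BDL} K. Bairaktari, M. E. Dahl, K. G. Larsen. The binary tree mechanism is optimal for differentially private continual counting. arXiv:2607.00876, 2026.
\bibitem{BCJM} V. Balcer, A. Cheu, M. Joseph, J. Mao. Connecting robust shuffle privacy and pan-privacy. SODA 2021.
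\bibitem{BIVW} A. Bogdanov, Y. Ishai, E. Viola, C. Williamson. Bounded indistinguishability and the complexity of recovering secrets. CRYPTO 2016.
\bibitem{CGKM} A. Chang, B. Ghazi, R. Kumar, P. Manurangsi. Locally private $k$-means in one round. ICML 2021.
\bibitem{CJN} A. Chaturvedi, M. Jones, H. L. Nguyen. Locally private $k$-means clustering with constant multiplicative approximation and near-optimal additive error. AAAI 2022. arXiv:2105.15007.
\bibitem{CNX} A. Chaturvedi, H. L. Nguyen, E. Xu. Differentially private $k$-means clustering via exponential mechanism and max cover. AAAI 2021.
\bibitem{CU} A. Cheu, J. Ullman. The limits of pan privacy and shuffle privacy for learning and estimation. STOC 2021.
\bibitem{DF} Y. Dagan, V. Feldman. Interaction is necessary for distributed learning with privacy or communication constraints. STOC 2020.
\bibitem{DKS} I. Diakonikolas, D. Kane, A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. FOCS 2017.
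\bibitem{DHS23} M. Dupr\'e la Tour, M. Henzinger, D. Saulpic. Differential privacy for clustering under continual observation. arXiv preprint, 2023.
\bibitem{DHS24} M. Dupr\'e la Tour, M. Henzinger, D. Saulpic. Making old things new: a unified algorithm for differentially private clustering. ICML 2024. arXiv:2406.11649.
\bibitem{DMNS} C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
\bibitem{DNPR} C. Dwork, M. Naor, T. Pitassi, G. Rothblum. Differential privacy under continual observation. STOC 2010.
\bibitem{DNPRY} C. Dwork, M. Naor, T. Pitassi, G. Rothblum, S. Yekhanin. Pan-private streaming algorithms. ICS 2010.
\bibitem{ENU} A. Edmonds, A. Nikolov, J. Ullman. The power of factorization mechanisms in local and central differential privacy. STOC 2020.
\bibitem{GGK} B. Ghazi, C. Guzm\'an, P. Kamath, A. Knop, R. Kumar, P. Manurangsi. Computational hardness of private coreset. arXiv:2602.17488, 2026.
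\bibitem{GKM} B. Ghazi, R. Kumar, P. Manurangsi. Differentially private clustering: tight approximation ratios. NeurIPS 2020.
\bibitem{GLMRT} A. Gupta, K. Ligett, F. McSherry, A. Roth, K. Talwar. Differentially private combinatorial optimization. SODA 2010.
\bibitem{HL} C. Harrison, E. Leeman. Tight lower bounds for differentially private continual counting. arXiv:2609.17650, 2026.
\bibitem{JMNR} M. Joseph, J. Mao, S. Neel, A. Roth. The role of interactivity in local differential privacy. FOCS 2019.
\bibitem{KLNRS} S. Kasiviswanathan, H. Lee, K. Nissim, S. Raskhodnikova, A. Smith. What can we learn privately? SIAM J. Comput., 2011.
\bibitem{PTU} N. Peter, E. Tsfadia, J. Ullman. Smooth lower bounds for differentially private algorithms via padding-and-permuting fingerprinting codes. arXiv:2307.07604.
\bibitem{She11} A. Sherstov. The pattern matrix method. SIAM J. Comput., 2011.
\bibitem{She22} A. Sherstov. The approximate degree of DNF and CNF formulas. STOC 2022. Full version: arXiv:2209.01584.
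\bibitem{Stemmer} U. Stemmer. Locally private $k$-means clustering. SODA 2020.
\end{thebibliography}

\appendix
\section{Extended Preliminaries (\Cref{sec:prelim})}\label{ap:prelim}
Both testing lemmas rest on the following decomposition.

\begin{fact}\label{fact:clip}
Let $(P_v,Q_v)$ be $\lambda$-flat. Let $R$ be a private map of one point that does not depend on $v$, and let $\nu=R(P)$ for some fixed distribution $P$ on $X$. Then for all outcomes $y$,
\[
R(Q_v)(y)-R(P_v)(y)=\nu(y)\,\phi_v(y)+r_v(y),
\]
where $\E_v\phi_v(y)^2\le4\eps^2\lambda^2$ for each $y$, and $\sum_y|r_v(y)|\le4\delta$ for each $v$.
\end{fact}
\begin{proof}
Clip $R(x)(y)$ to the interval $[e^{-\eps}\nu(y),e^\eps\nu(y)]$, and write the result as $(1+g_y(x))\nu(y)$ with $|g_y|\le e^\eps-1\le2\eps$. By averaging, the privacy inequality holds in both directions between $R(x)$ and $\nu$. So for each $x$, clipping removes a total mass of at most $\delta$ and adds a total mass of at most $\delta$. Take $\phi_v(y)=Q_v(g_y)-P_v(g_y)$. The first bound is flatness applied to $g_y/(2\eps)$. The second follows from $\sum_x|Q_v(x)-P_v(x)|\le2$.
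\end{proof}

\begin{proof}[Proof of \Cref{lem:step}]
By \Cref{fact:clip}, the expected distance is at most $\frac12\big(\sum_y\nu(y)\E_v|\phi_v(y)|+4\delta\big)\le\eps\lambda+2\delta$.
\end{proof}

\begin{proof}[Proof of \Cref{lem:test}]
\textbf{(a)} Consider the hybrids in which the first $i$ random points come from $P_v$ and the other $N-i$ from $Q_v$. Consecutive hybrids differ in one point $x$.

For an aggregation protocol, let $R(x)$ be the sum of $Z$, of the messages of the first $\lceil n/2\rceil$ users, and of the message of the user holding $x$. For a pan-private algorithm, let $R(x)$ be the state just after inserting $x$. All earlier points then equal $x_0$ or come from $P_v$, which by assumption does not depend on $v$.

In both cases $R$ is private and does not depend on $v$. Given $v$, the output is obtained from $R(x)$ by a randomized map that is the same in both hybrids. Apply \Cref{lem:step} and sum over the $N$ steps.

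\textbf{(b)(i)} Fix one of the $N$ users, with message $R(x)$. Let $\nu=R(x_0)$, $p=R(P_v)$ and $q=R(Q_v)$, so that $p+q\ge\nu$. At each outcome, \Cref{fact:clip} gives
\[
(\sqrt p-\sqrt q)^2\le\frac{(p-q)^2}{p+q}\le4\nu\phi_v^2+2|r_v| .
\]
Indeed, if $|r_v|\le\nu|\phi_v|$ we bound the denominator below by $\nu$, and otherwise we bound the fraction by $|p-q|$. Summing over outcomes and averaging over $v$ gives at most $16\eps^2\lambda^2+8\delta$. The quantity $\sum(\sqrt p-\sqrt q)^2$ is subadditive over independent messages, and it is at least the square of the total variation distance. The other users contribute zero. The claim follows by Jensen's inequality.

\textbf{(b)(ii)} The probability of a transcript $\tau$ on input $(x_1,\dots,x_n)$ factors as $\prod_iq_i(\tau,x_i)$, where $q_i$ accounts for the messages of user $i$. Let $\nu$ and $\nu_v$ be the laws of the transcript on samples from $P$ and from $Q_v$. On the support of $\nu$,
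\[
\frac{\nu_v(\tau)}{\nu(\tau)}=\prod_i(1+u_i(\tau)),\qquad 1+u_i(\tau)=\frac{Q_v(q_i(\tau,\cdot))}{P(q_i(\tau,\cdot))},
\]
where $i$ ranges over the $N$ users with random points. Since $Q_v\ge P/2$, we have $u_i\ge-1/2$.

Let $R_i(x)$ be the transcript when user $i$ holds $x$ and the other random points come from $P$. This map is private and does not depend on $v$, and $R_i(P)=\nu$. Because $P$ has full support, $R_i(Q_v)$ is supported in the support of $\nu$, where it equals $(1+u_i)\nu$. Hence $\E_\nu u_i=0$. Moreover, \Cref{fact:clip} writes $u_i=\phi_v+r_v/\nu$.

For $u\ge-1/2$ we have $u-\ln(1+u)\le\min\{u^2,|u|\}$. The same case distinction as in (i) shows $\min\{u_i^2,|u_i|\}\le4\phi_v^2+2|r_v|/\nu$. Therefore
\[
\E_v\,\mathrm{KL}(\nu\,\|\,\nu_v)=\sum_i\E_v\E_\nu\big[u_i-\ln(1+u_i)\big]\le N(16\eps^2\lambda^2+8\delta).
\]
Pinsker's and Jensen's inequalities finish the proof.
\end{proof}

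\section{Missing Proof for the Switch (\Cref{sec:instance})}\label{ap:switch}
\begin{proof}[Proof of \Cref{lem:switch}]
For a sample $x$, let $u(x)$ be the $z$-th power of its distance to the nearest anchor. The anchors outside $Y_v$ are at distance at least $\sqrt5$ from the cube, so $u(x)=\dist(x,Y_v)^z\le4$. By \Cref{lem:dists} and the inequalities of Chebyshev and Markov, the following holds with probability $1-o(1)$. There are $(1\pm o(1))M$ samples, and all but $o(M)$ of them satisfy
\begin{equation}\label{eq:typical}
u(x)\ge\rho^z\ \text{ if }b=0,\qquad u(x)\le\rho^z-a/3\ \text{ if }b=1 .
\end{equation}
For $z=1$ this uses $\sqrt{\rho^2-a}\le\rho-a/(2\rho)$. We assume this event from now on.

The anchors together with $x_\star$ form a solution. It pays $2Wa^{z/2}\le50M+2$ for the switch, and at most $\rho^z\le2$ for each sample. So $\opt\le52M+o(M)$. As $\alpha\le a/10^9$, a solution $\calS$ as in the statement satisfies
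\begin{equation}\label{eq:near}
\cost(\calS)\le53M\qquad\text{and}\qquad\cost(\calS)\le\opt+aM/(6\cdot10^6).
\end{equation}

\textbf{The shape of $\calS$.} Every anchor has a center within distance $(53/k^3)^{1/z}=o(1/k)$. The anchors are at pairwise distance at least $1/k$, so this accounts for $k-1$ distinct centers. Each point of the switch has a center within distance $(53M/W)^{1/z}\le3\sqrt a\le0.3$, and is at distance at least $1$ from all anchors. Hence one last center $y$ serves both points of the switch, and it is the center closest to $x_\star$.

Let $\xi=\xi(\calS)$. The cost of the switch is a convex and even function of the $\be_2$-coordinate of $y$. It is thus at least
\[
2W(a+\xi^2)^{z/2}\ge50M(1+\xi^2/a)^{z/2}.
\]
By \eqref{eq:near} we get $\xi^2/a\le1$. For $t\in[0,1]$ we have $1+t/3\le(1+t)^{z/2}\le1+t$. So the switch costs at least $50M+50M\xi^2/(3a)$.

For a sample $x$, the vector $x-x_\star$ is orthogonal to $\be_2$. Hence $\dist(x,y)^z\ge(\rho-\xi)^z\ge\rho^z-3\xi$. Altogether,
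\begin{equation}\label{eq:lower}
\cost(\calS)\ge50M+\frac{50M\xi^2}{3a}+\sum_x\min\{u(x),\ \rho^z-3\xi\}-o(M),
\end{equation}
where the sum is over the samples.

\textbf{Case $b=0$.} Consider the solution made of the anchors and of $x_\star-\xi_0\be_1$, with $\xi_0=a/200$. The function $t\mapsto(1+t^2)^{z/2}$ has derivative at least $1/2$ for $t\ge0.6$, and $\sqrt{\rho^2-1}-\xi_0\ge0.6$. So each sample pays at most $\rho^z-\xi_0/2$, and
\[
\opt\le50M(1+\xi_0^2/a)+M(\rho^z-\xi_0/2)+o(M)=M(50+\rho^z-a/800)+o(M).
\]
If $\xi\le a/5000$, then \eqref{eq:typical} and \eqref{eq:lower} give $\cost(\calS)\ge M(50+\rho^z-3a/5000)-o(M)$. This exceeds $\opt$ by more than $aM/2000$, contradicting \eqref{eq:near}. Thus $\Dec(\calS)=0$.

\textbf{Case $b=1$.} The anchors and $x_\star$ show that $\opt\le50M+\sum_xu(x)+o(M)$. For a sample satisfying \eqref{eq:typical}, the minimum in \eqref{eq:lower} is at least $u(x)-\max\{0,3\xi-a/3\}$. The quadratic $25\xi^2/(3a)-3\xi+a/3$ has negative discriminant, so $\max\{0,3\xi-a/3\}\le25\xi^2/(3a)$. Therefore
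\[
\cost(\calS)\ge\opt+\frac{25M\xi^2}{3a}-o(M).
\]
If $\xi>a/5000$, the excess is at least $aM/(3\cdot10^6)-o(M)$, again contradicting \eqref{eq:near}. Thus $\Dec(\calS)=1$.
\end{proof}

\end{document}
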